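\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\dr}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A length--area proof that grafting is symplectic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston's grafting map parametrizes the complex projective structures on a
closed surface by pairs formed of a hyperbolic metric and a measured
lamination. Both spaces are models of the cotangent bundle of Teichm\"uller
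space, and Krasnov and Schlenker showed, using volumes of hyperbolic ends, that
grafting is symplectic. We give a short proof which takes place on the surface.
It rests on an elementary inequality between the Liouville actions of two
surfaces, each grafted along a single closed curve.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a closed oriented surface $S$ of genus at least $2$. We write $\cT$ for its
Teichm\"uller space, $\ML$ for its space of measured laminations and $\CP$ for
its space of complex projective structures.

\subsection{The ``hyperbolic'' cotangent bundle}

Let $L_m(l)$ be the length of $l\in\ML$ for the hyperbolic metric $m\in\cT$,
and let $d_mL(l)$ be its differential with respect to $m$. This gives a map
$$ \delta:\cT\times\ML\to T^*\cT~,\qquad \delta(m,l)=(m,d_mL(l))~. $$
We denote by $\beta_H$ the Liouville form on the target of $\delta$, and set
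$\omega_H=d\beta_H$.

\subsection{The ``complex'' cotangent bundle}

A projective structure $\sigma$ determines a conformal structure $c$, with
hyperbolic metric $h$. The Schwarzian derivative of the charts of $\sigma$ with
respect to the Fuchsian charts of $c$ is a holomorphic quadratic differential
$q$. We view $q$ as a covector at $c$: if $\dot c$ is represented by a
variation $\dot h$ of the hyperbolic metric, then
\begin{equation}\label{eq:pairing}
q(\dot c)=-\int_S\langle \dot h,\re q\rangle_h\,da_h~.
\end{equation}
The map $\sigma\mapsto(c,q)$ is a diffeomorphism from $\CP$ to $T^*\cT$. It
pulls the Liouville form back to a smooth $1$-form $\beta_C$ on $\CP$, and we
set $\omega_C=d\beta_C$.

The pairing (\ref{eq:pairing}) is $-4$ times the real part of the usual pairing
with Beltrami differentials. It is the normalization of \cite[\S4.3]{KS}, where
$-\re q$ appears as the traceless second fundamental form at infinity. Another
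normalization would only change the constant in the theorem below.

\subsection{The grafting map}

Call $l\in\ML$ \emph{simple} if $l=t\gamma$, with $\gamma$ a simple closed
curve and $t>0$. In this case $Gr_l(m)$ is the projective structure obtained by
inserting a flat cylinder of height $t$ along the $m$-geodesic $\gamma$, and we
call this structure simple too. The construction extends continuously to the
grafting map $Gr:\cT\times\ML\to\CP$. Our aim is to prove the following
statement, which gathers Theorem 1.2, Lemma 1.1 and Lemma 2.3 of \cite{KS}.

\begin{thm}[Krasnov, Schlenker]\label{tm:main}
The map $\delta$ is a homeomorphism, $Gr\circ\delta^{-1}:T^*\cT\to\CP$ is a
$C^1$ diffeomorphism, and $(Gr\circ\delta^{-1})^*\omega_C=2\omega_H$. In other
words, $Gr^*\omega_C=2\omega_H$ when $\cT\times\ML$ is identified with $T^*\cT$
by $\delta$.
\end{thm}

\subsection{A generating function}

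For $\sigma=Gr_l(m)$ set $p(\sigma)=m$ and $\xi(\sigma)=d_mL(l)$. If $\sigma$
is simple, the hyperbolic metric and the flat cylinder fit together into a
conformal metric $g=e^{2u}h$, the Thurston metric. Its \emph{Liouville action}
is
\begin{equation}\label{eq:F}
F(\sigma)=\int_S\left(|du|_h^2+e^{2u}-1-2u\right)da_h~.
\end{equation}

\begin{thm}\label{tm:F}
$F$ extends to a $C^1$ function on $\CP$, and $dF=2\,\xi\circ dp-\beta_C$.
\end{thm}

We obtain this formula without differentiating any family of laminations or of
Thurston metrics. Instead we bound $F(\sigma')-F(\sigma)$ from below, for two
simple structures whose grafting curves may intersect in any way. Exchanging
$\sigma$ and $\sigma'$ gives an upper bound. Both bounds extend by continuity
to all projective structures, and they agree to first order. Theorem
\ref{tm:main} then comes from Stokes' formula, which also supplies the
differentiability of $\xi$ along the fibres of $p$.

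\subsection{Results used}

Apart from classical facts, recalled where they are needed, we use three
results.
\begin{itemize}
\item[(T)] (Thurston, see \cite{KT,dumas-survey}.) Simple laminations are dense
in $\ML$, and $Gr$ is a homeomorphism.
\item[(K)] (Kerckhoff \cite{kerckhoff}.) The function $L_m(l)$ is smooth in
$m$. It is continuous on $\cT\times\ML$, and so are all its derivatives with
respect to $m$.
\item[(B)] (Bonahon \cite{bonahon-variations}, statement following Theorem 3.)
The map $p:\CP\to\cT$ is $C^1$.
\end{itemize}
None of them involves the Schwarzian derivative or a symplectic form. Statement
(B) serves only for regularity: the first-order expansion (\ref{eq:expansion})
of $F$, which carries the symplectic content, is proved without it.

\subsection{Relation to earlier work}

The proof in \cite{KS} differentiates the relative volume of a hyperbolic end.
It requires Bonahon's Schl\"afli formula \cite{bonahon-schlafli}, the dual of
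this formula, and the variation of the renormalized volume, each adapted to
ends. Regularity is deduced there from \cite{bonahon-variations} through the
calculus of transverse cocycles. Mazzoli gave another proof of the dual formula
\cite{mazzoli-dual}, and volume arguments give analogues of Theorem
\ref{tm:main} for surfaces of constant curvature \cite{BMS,mazzoli-cgc}. A
second route, outlined in \cite[\S1.9]{KS}, passes through Goldman's symplectic
form and the theorems of S\"ozen--Bonahon \cite{SB} and Kawai \cite{kawai} (see
also \cite{loustau}). The argument below uses no volume, no Schl\"afli formula,
and neither the Goldman nor the Weil--Petersson form.

Several of its ingredients are known. The use of a Liouville action as a
potential for the Schwarzian derivative goes back to Zograf and Takhtajan
\cite{ZT}, see also \cite{TT}. Lemma \ref{lm:schwarzian} is Dumas'
decomposition of the Schwarzian \cite{dumas-schwarzian}, based on \cite{OS}.
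Length--area estimates on grafted surfaces appear in Tanigawa's work
\cite{tanigawa}. Bridgeman and Bromberg \cite{BB} compare the Thurston metric
with the hyperbolic one by means of the $W$-volume, the three-dimensional
counterpart of the Liouville action. In fact Theorem \ref{tm:F} and
\cite[Proposition 4.3]{KS} show, after the fact, that $F$ is four times the
relative volume, up to an additive constant. The contributions of this paper
are the inequality of Proposition \ref{pr:comparison} and the way in which both
the first variation and the regularity are drawn from it.

\section{The Thurston metric}

This section collects what we need about one simple structure
$\sigma=Gr_l(m)$, with $l=t\gamma$. Norms, traces, $\nabla$, $\Delta$ and the
area form $da$ are those of $h$, unless another metric is indicated.

\subsection{Definition}

The grafted cylinder is $A=(\R/L_m(\gamma)\Z)\times[0,t]$, with coordinates
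$(x,y)$ and local projective chart $z=e^{x+iy}$. On $A$ we have $g=dx^2+dy^2$,
so that the $g$-area of $A$ is $L_m(l)$. Outside $A$, the metric $g$ is $m$ and
the projective charts are the Fuchsian charts of $m$. Collapsing $A$ onto
$\gamma$ gives a $1$-Lipschitz map $(S,g)\to(S,m)$ homotopic to the identity.

Near $A$ we have $g=(dx^2+dy^2)/\cos^2 r(y)$, where $r(y)$ is the distance from
$y$ to $[0,t]$. Hence $u$ is $C^{1,1}$, and smooth away from $\dr A$. This
justifies all integrations by parts below. We introduce the non-negative
symmetric tensor
$$ T=du^2+1_A\,dx^2~, $$
where $1_A$ is the indicator function of $A$.

\begin{lemma}\label{lm:gauss}
For every $C^1$ function $v$ on $S$,
\begin{equation}\label{eq:gauss}
\int_S\left(\langle du,dv\rangle-v\right)da=-\int_{S\setminus A}v\,da_g~.
\end{equation}
Moreover $\int_S\tr T\,da\leq 2L_m(l)$.
\end{lemma}

\begin{proof}
The curvature $K_g$ is $0$ on $A$ and $-1$ elsewhere, and
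$-\Delta u-1=K_ge^{2u}$ almost everywhere. Multiplying by $v$ and integrating
gives (\ref{eq:gauss}). For $v=u$ we find
$$ \int_S|du|^2da=\int_Au\,da+\int_{S\setminus A}u(1-e^{2u})\,da
\leq\int_Ae^{2u}da=L_m(l)~, $$
because $u\leq e^{2u}$ and $u(1-e^{2u})\leq0$. Finally
$\int_A|dx|^2da=\int_Adx\,dy=L_m(l)$.
\end{proof}

\subsection{The Schwarzian derivative}

\begin{lemma}[Dumas \cite{dumas-schwarzian}]\label{lm:schwarzian}
Away from $\dr A$, $\re q$ is the traceless part of $\nabla du-T$.
\end{lemma}

\begin{proof}
To a conformal metric written $e^{2\varphi}|dz|^2$ in a chart $z$ of $\sigma$,
associate $Q=2(\varphi_{zz}-\varphi_z^2)\,dz^2$. If the metric is
$|d\zeta|^2/(\operatorname{Im}\zeta)^2$ with $\zeta$ holomorphic, then
differentiation shows that $Q$ is the Schwarzian derivative of $\zeta$ with
respect to $z$. Therefore $Q(h)=-q$, and $Q(g)=0$ outside $A$. On $A$ we have
$g=|dz|^2/|z|^2$, so $Q(g)=dz^2/(2z^2)=\frac12(dx+i\,dy)^2$.

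Now write $h=e^{2\varphi}|dz|^2$. Then
$$ q+\tfrac12\,1_A\,(dx+i\,dy)^2=Q(g)-Q(h)
=2(u_{zz}-2\varphi_zu_z-u_z^2)\,dz^2~. $$
The right-hand side is twice the $(2,0)$-part of $\nabla du-du^2$, and
$\frac12(dx+i\,dy)^2$ is twice the $(2,0)$-part of $dx^2$. Thus
$q=2(\nabla du-T)^{2,0}$, and we take real parts.
\end{proof}

\section{The Liouville action}

Here we compare the actions of two simple structures, and deduce Theorem
\ref{tm:F}.

\subsection{A comparison inequality}

Let $U\subset\cT$ be a small coordinate ball. Represent the points $c$ of a
neighbourhood of $\overline U$ by a smooth family $h_c$ of hyperbolic metrics
on $S$. These have the same total area, so by Moser's theorem \cite{moser} we
may assume that they have the same area form $da$. Let $\CP_U$ be the set of
projective structures with $c\in U$. We realize each of them on $S$ so that its
hyperbolic metric is $h_c$. Objects attached to a second structure $\sigma'$
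carry a prime.

\begin{prop}\label{pr:comparison}
If $\sigma=Gr_l(m)$ and $\sigma'=Gr_{l'}(m')$ are simple structures in $\CP_U$,
then
$$ F(\sigma')-F(\sigma)\geq 2\left(L_{m'}(l)-L_m(l)\right)
-\int_S\langle h'-h,T\rangle\,da~. $$
\end{prop}

\begin{proof}
Set $k=h'-h$ and $v=u'-u$. For any vector $V$ we have
$|du'|_{h'}^2\geq 2\,du'(V)-h'(V,V)$. Taking for $V$ the $h$-gradient of $u$
gives
$$ |du'|^2_{h'}-|du|^2\geq 2\langle du,dv\rangle-\langle k,du^2\rangle~. $$
We insert this in (\ref{eq:F}), then apply (\ref{eq:gauss}):
\begin{align}
F(\sigma')-F(\sigma)+\int_S\langle k,du^2\rangle\,da
&\geq 2\int_S\left(\langle du,dv\rangle-v\right)da+\int_S(e^{2v}-1)\,da_g
\notag\\
&=\int_{S\setminus A}(e^{2v}-1-2v)\,da_g+\int_A(e^{2v}-1)\,dx\,dy\notag\\
&\geq\int_A(e^{2v}-1)\,dx\,dy~.\label{eq:area}
\end{align}

The last integral is bounded below by lengths. The horizontal circles of $A$
are homotopic to $\gamma$. The collapsing map $(S,g')\to(S,m')$ is
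$1$-Lipschitz, so each of them has $g'$-length at least $L_{m'}(\gamma)$, and
$$ \int_A|\dr_x|_{g'}\,dx\,dy\geq tL_{m'}(\gamma)=L_{m'}(l)~. $$
Since $g'=e^{2v}(g+e^{2u}k)$, the inequality of arithmetic and geometric means
gives
$$ 2|\dr_x|_{g'}=2e^v\sqrt{1+e^{2u}k(\dr_x,\dr_x)}
\leq e^{2v}+1+e^{2u}k(\dr_x,\dr_x)~. $$
The $h$-gradient of $x$ is $e^{2u}\dr_x$ and $da=e^{-2u}dx\,dy$, so that
$e^{2u}k(\dr_x,\dr_x)\,dx\,dy=\langle k,dx^2\rangle\,da$. Integrating over $A$,
which has $g$-area $L_m(l)$, we get
$$ \int_A(e^{2v}-1)\,dx\,dy\geq 2L_{m'}(l)-2L_m(l)
-\int_A\langle k,dx^2\rangle\,da~. $$
Together with (\ref{eq:area}), this is the claim.
\end{proof}

In the next statement, $c'-c$ is computed in the coordinates of $U$.

\begin{cor}\label{cr:comparison}
There is a constant $C$ such that, for all simple $\sigma,\sigma'\in\CP_U$,
$$ F(\sigma')-F(\sigma)\geq R(\sigma,\sigma'):=
2\left(L_{m'}(l)-L_m(l)\right)-q(c'-c)-CL_m(l)\,|c'-c|^2~. $$
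\end{cor}

\begin{proof}
Let $\dot h$ be the derivative of the family $(h_c)$ at $c$ in the direction
$c'-c$. Then $h'-h=\dot h+O(|c'-c|^2)$ uniformly on $S$, with a constant
depending only on the family. Since $T\geq0$, Lemma \ref{lm:gauss} shows that
the remainder contributes at most $CL_m(l)|c'-c|^2$ to the integral in
Proposition \ref{pr:comparison}.

The area form of $h_c$ is constant, so $\tr\dot h=0$. Its curvature is also
constant, so the linearization formula
$2\dot K=\dv\dv\dot h-\Delta\tr\dot h+\tr\dot h$ gives $\dv\dv\dot h=0$. Hence
$\int_S\langle\dot h,\nabla du\rangle\,da=0$, and by Lemma \ref{lm:schwarzian}
\[ -\int_S\langle\dot h,T\rangle\,da=\int_S\langle\dot h,\nabla du-T\rangle\,da
=\int_S\langle\dot h,\re q\rangle\,da=-q(c'-c)~.\qedhere \]
\end{proof}

\subsection{The first variation of the action}

\begin{proof}[Proof of Theorem \ref{tm:F}]
Applying Corollary \ref{cr:comparison} in both orders, we have
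\begin{equation}\label{eq:sandwich}
R(\sigma,\sigma')\leq F(\sigma')-F(\sigma)\leq-R(\sigma',\sigma)
\end{equation}
for simple $\sigma,\sigma'\in\CP_U$. By (T) and (K), the formula for $R$
defines a continuous function on all of $\CP_U\times\CP_U$, which vanishes on
the diagonal. So $F(\sigma_n)$ is a Cauchy sequence whenever the $\sigma_n$ are
simple and converge in $\CP_U$. Simple structures are dense and (\ref{eq:F})
does not depend on $U$, so $F$ extends continuously to $\CP$, and
(\ref{eq:sandwich}) holds for all $\sigma,\sigma'\in\CP_U$.

Fix $\sigma$, choose coordinates on $\cT$ near $m$, and let $\sigma'\to\sigma$.
Then $(m',l')\to(m,l)$ and $(c',q')\to(c,q)$. By (K) and the mean value
theorem, $L_{m'}(l)-L_m(l)$ and $L_{m'}(l')-L_m(l')$ are both equal to
$d_mL(l)(m'-m)+o(|m'-m|)$. The two bounds in (\ref{eq:sandwich}) therefore
agree to first order:
\begin{equation}\label{eq:expansion}
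F(\sigma')-F(\sigma)=2\,d_mL(l)(m'-m)-q(c'-c)+o\left(|m'-m|+|c'-c|\right)~.
\end{equation}
By (B), $m'=p(\sigma')$ is a $C^1$ function of $\sigma'$. So $F$ is
differentiable, and its differential is the continuous $1$-form
$2\,\xi\circ dp-\beta_C$.
\end{proof}

\section{From the action to the symplectic forms}

What remains is to take the exterior derivative of the identity in Theorem
\ref{tm:F}, and for this we need $\xi$ to be $C^1$. Along the fibres of $p$,
this will follow from the identity itself. In the transverse directions we can
keep the lamination fixed.

\subsection{Grafting along a fixed lamination}

The next lemma is a standard application of normal families, compare
\cite{kerckhoff,mcmullen,bonahon-variations}.

\begin{lemma}\label{lm:fixed}
For each $l\in\ML$ the map $Gr_l:\cT\to\CP$ is smooth, and $d_mGr_l$ depends
continuously on $(m,l)$.
\end{lemma}

\begin{proof}
The holonomy map is a local biholomorphism from $\CP$ to the smooth part of the
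$PSL(2,\C)$-character variety, so local coordinates on $\CP$ can be chosen
among squared traces of holonomies (see \cite[\S5]{dumas-survey} and
\cite{HP}). It is thus enough to consider the squared trace $f_l(m)$ of the
holonomy of $Gr_l(m)$ along a fixed $\alpha\in\pi_1S$.

Fix $m_0\in\cT$ and identify the universal cover of $(S,m_0)$ with $H^2$.
Recall that $\cT$ is a maximal totally real submanifold of quasifuchsian space.
For $m$ in a small ball $B$ around $m_0$ in that space, the representation
$\rho_m$ and the equivariant embedding $b_m:\dr H^2\to\C P^1$ can be chosen
holomorphic in $m$, with $b$ jointly continuous \cite{AB}. For an oriented
geodesic $a$ of $H^2$, let $X_m(a)\in\mathfrak{sl}(2,\C)$ generate the unit
speed translation along the geodesic joining the images under $b_m$ of the
endpoints of $a$.

For $l=t\gamma$ and $m\in B\cap\cT$, the holonomy of $\alpha$ is given by the
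bending formula
$$ e^{itX_m(a_1)}\cdots e^{itX_m(a_N)}\rho_m(\alpha)~. $$
Here $o$ is a point of a fixed disk of $H^2$ lying on no lift of $\gamma$, and
$a_1,\dots,a_N$ are the lifts of $\gamma$ crossed by $[o,\alpha o]$, in order
and coherently oriented. This product is holomorphic in $m\in B$. The $a_j$ lie
in a fixed compact set of geodesics, so after shrinking $B$ we have
$\|X_m(a_j)\|\leq M$ with $M$ independent of $l$. The product then has norm at
most $e^{MNt}\|\rho_m(\alpha)\|$. The number $Nt$ is the transverse measure of
$[o,\alpha o]$, which is bounded when $l$ stays in a compact subset of $\ML$.

So the $f_l$ with $l$ simple extend holomorphically to $B$, with bounds locally
uniform in $l$. On $B\cap\cT$, which is a set of uniqueness for holomorphic
functions, $f_l$ depends continuously on $l\in\ML$ by (T). By Montel's theorem
every $f_l$ extends holomorphically to $B$, and the extension depends
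continuously on $l$ for locally uniform convergence. Cauchy's formula gives the
same for its derivatives.
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

Set $\Phi=\delta\circ Gr^{-1}=(p,\xi):\CP\to T^*\cT$. It is continuous by (T)
and (K). By Theorem \ref{tm:F} and Stokes' formula for the smooth form
$\beta_C$, every $C^1$ map $D$ from a rectangle to $\CP$ satisfies
\begin{equation}\label{eq:stokes}
2\int_{\dr D}\xi\circ dp=\int_{\dr D}\beta_C=\int_D\omega_C~.
\end{equation}

We first show that $\Phi$ is $C^1$. Since $p\circ Gr_l$ is the identity, $p$ is
a $C^1$ submersion. So $\CP$ has local $C^1$ coordinates $(m,\tau)$ in which
$p(m,\tau)=m$ and $\xi\circ dp=\sum_i\xi_i\,dm_i$. Apply (\ref{eq:stokes}) to
the rectangle $(r,s)\mapsto(m+se_i,\tau+re_j)$, with
$(r,s)\in[0,a]\times[0,\epsilon]$. Dividing by $\epsilon$ and letting
$\epsilon\to0$ gives
$$ 2\left(\xi_i(m,\tau+ae_j)-\xi_i(m,\tau)\right)
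=\int_0^a\omega_C(\dr_{\tau_j},\dr_{m_i})\big|_{(m,\tau+re_j)}\,dr~. $$
Hence $\dr_\tau\xi$ exists and is continuous in $(m,\tau)$.

Next let $l$ be the lamination of the point $(m,\tau)$, and write
$Gr_l(m')=(m',\tau_l(m'))$ for $m'$ near $m$. Then $\tau_l(m)=\tau$ and
$\xi(m',\tau_l(m'))=d_{m'}L(l)$. By continuity of $\dr_\tau\xi$,
$$ \xi(m',\tau)=d_{m'}L(l)-\dr_\tau\xi(m,\tau)\left(\tau_l(m')-\tau\right)
+o(|m'-m|)~. $$
So $\dr_m\xi$ exists and equals $d^2_mL(l)-\dr_\tau\xi\circ d_m\tau_l$. This is
continuous by (T), (K) and Lemma \ref{lm:fixed}. Thus $\Phi$ is $C^1$.

Now $\xi\circ dp=\Phi^*\beta_H$, and Stokes' formula in $T^*\cT$ turns
(\ref{eq:stokes}) into $2\int_D\Phi^*\omega_H=\int_D\omega_C$. Both forms are
continuous and $D$ is arbitrary, so
\begin{equation}\label{eq:final}
2\,\Phi^*\omega_H=\omega_C~.
\end{equation}

Since $\omega_C$ is non-degenerate, $\Phi$ is a local $C^1$ diffeomorphism.
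Therefore $\delta=\Phi\circ Gr$ is a local homeomorphism. In particular
$l\mapsto d_mL(l)$ maps a neighbourhood of $0$ in $\ML$ bijectively onto a
neighbourhood of $0$ in $T^*_m\cT$. This map commutes with multiplication by
positive numbers, so it is a bijection from $\ML$ to $T_m^*\cT$. Hence $\delta$
is a homeomorphism and $\Phi$ is a $C^1$ diffeomorphism. Its inverse is
$Gr\circ\delta^{-1}$, and (\ref{eq:final}) reads
$(Gr\circ\delta^{-1})^*\omega_C=2\omega_H$. \qed

\end{document}
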